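\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{A direct proof of the long-range, long-time limit\\ of a reactive-kinetic model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Henderson and Souganidis described the long-range, long-time behavior of a
reactive-kinetic model by a Hamilton-Jacobi variational inequality. We give a short,
self-contained proof of their theorem by inserting two explicit barriers in Duhamel's formula.
The argument is the same in all dimensions and for all relaxation times. It uses no cell
problem, no exact or approximate correctors, and no comparison theorem for viscosity solutions.
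\end{abstract}

\section{Introduction}

The reactive-kinetic equation
\begin{equation}\label{eq:kinetic}
\begin{cases}
\e\,(p^\e_t+a\,v\cdot Dp^\e)=\sigma(\rho^\e-p^\e)+\rho^\e(1-\rho^\e)_+
   &\text{in }\ \R^n\times S^{n-1}\times\R_+,\\[1mm]
p^\e(\cdot,\cdot,0)=p_0 &\text{on }\ \R^n\times S^{n-1},
\end{cases}
\end{equation}
is an analogue of the Fisher-KPP equation in which individuals move with finite speed. It is
written here for distances and times of order $1/\e$. The population density is the average
$\rho^\e(x,t):=\fint p^\e(x,v,t)\,dv$ over $S^{n-1}$, and the relaxation time $\tau>0$ enters
through
\[
\sigma:=1/\tau\qquad\text{and}\qquad a:=\sqrt{n/\tau}.
\]
We assume that $p_0$ is Borel measurable and that, for a nonempty open set $G_0\subset\R^n$,
\begin{equation}\label{eq:data}
0<p_0\le1\ \text{ on }\ G_0\times S^{n-1}\qquad\text{and}\qquad
p_0=0\ \text{ on }\ G_0^c\times S^{n-1}.
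\end{equation}

The main theorem of Henderson and Souganidis \cite[Theorem 1.2]{HS} identifies the limit of
$J^\e:=\e\log p^\e$ as the solution of
\begin{equation}\label{eq:HJ}
\max\big(J_t+H(DJ),\,J\big)=0\ \text{ in }\ \R^n\times\R_+,\qquad
J(\cdot,0)=\begin{cases}0&\text{in }\ G_0,\\ -\infty&\text{in }\ \overline G_0^{\,c}.\end{cases}
\end{equation}
The Hamiltonian has two branches. If $(1+\sigma)\fint(1+v_1)^{-1}dv\le a|\xi|$, then
$H(\xi):=\sigma-a|\xi|$. Otherwise, $H(\xi)$ is the number below $\sigma-a|\xi|$ for which
\begin{equation}\label{eq:H}
(1+\sigma)\fint\frac{dv}{\sigma-H(\xi)+a\,v\cdot\xi}=1.
\end{equation}
In particular, $H(0)=-1$. Let $L(q):=\inf_{\xi}\,(q\cdot\xi-H(\xi))$. Since $H$ and $L$ are
radial, we also regard them as functions on $[0,\infty)$. We set
\begin{equation}\label{eq:J}
d(x):=\dist(x,G_0)\qquad\text{and}\qquad
J(x,t):=\min\Big(0,\ t\,L\Big(\frac{d(x)}{t}\Big)\Big).
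\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $\tau>0$, and assume \eqref{eq:data}. Then:

(i) $H$ is concave and rotationally invariant.

(ii) As $\e\to0$, $J^\e\to J$ uniformly in $v$ and locally uniformly in $\Omega:=\{d(x)<at\}$.
In $\{d(x)>at\}$, $J^\e=J=-\infty$.

(iii) $J$ solves \eqref{eq:HJ}, and every solution of \eqref{eq:HJ} equals $J$ in both of these
sets.
\end{theorem}

The two sets in (ii) are the interiors of $\{J>-\infty\}$ and $\{J=-\infty\}$, so the mode of
convergence is that of \cite{HS}. Across their common boundary $J$ jumps, and the equation does
not prescribe its values there. The hypothesis \eqref{eq:data} is slightly weaker than the one
in \cite{HS}, where $G_0$ is a Lipschitz domain.

We also recover the propagation result \cite[Theorem 1.3]{HS}.

\begin{theorem}\label{thm:front}
Assume \eqref{eq:data}. As $\e\to0$, $\rho^\e\to0$ locally uniformly in $\{J<0\}$, and
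$\liminf\rho^\e\ge1$ locally uniformly in $\Int\{J=0\}$. If $\tau\le1$, then $\rho^\e\to1$
locally uniformly in $\Int\{J=0\}$.
\end{theorem}

Let us explain where the simplification comes from. In \cite{HS}, test functions are perturbed
by the solution of a cell problem in $v$. On the first branch of $H$, which is present when
$n\ge4$, this problem has no bounded solution. Two different families of approximate correctors
are then needed, one for each viscosity inequality, and the second involves three successive
limits. The proof ends with an appeal to a comparison theorem.

We work instead with $\rho^\e$, which satisfies a closed integral equation. The Laplace
transform of its linearized kernel is
\begin{equation}\label{eq:Lambda}
\Lambda(\xi,\lambda):=(1+\sigma)\int_0^\infty\!\!\fint
e^{-s(\sigma+\lambda+a\,v\cdot\xi)}\,dv\,ds\ \in(0,\infty],
\end{equation}
and, on both branches, $\lambda+H(\xi)<0$ if and only if $\Lambda(\xi,\lambda)>1$. A corrector
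requires a root of $\Lambda=1$, which may not exist. A barrier requires only $\Lambda<1$ or
$\Lambda>1$, and the value $+\infty$ does no harm. Our upper barrier is an average of plane
waves, and our lower barrier is a Gaussian traveling along a straight line, minus a function of
time. Like \eqref{eq:J}, both rely on the homogeneity of the medium.

We turn to earlier work. The logarithmic limit for the Fisher-KPP equation is due to Freidlin
\cite{F} and to Evans and Souganidis \cite{ES}. For kinetic equations with well-prepared data,
it was obtained by Bouin and Calvez \cite{BCal}, Bouin \cite{B}, Caillerie \cite{C}, who found
the two branches of $H$, and Bouin and Caillerie \cite{BCai}. The last of these is the closest
to \cite{HS}. All four use correctors, and the last two treat the branches separately. For the
linear problem with $n=2$ or $4$, De Gregorio and Macci \cite{DM} derived the rate function from
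explicit densities.

Several of our tools are borrowed. Truncating the kernel of an integral equation, replacing the
nonlinearity by a monotone minorant, and comparing with a compactly supported sub-solution are
the methods of Diekmann \cite{D} and Thieme \cite{T1,T2} for spreading speeds. Differences of
exponentials are classical sub-solutions for KPP problems. Hamiltonians were obtained from
Laplace transforms of renewal kernels formally by Fedotov and M\'endez \cite{FM} and, for a
linear age-structured model with Lipschitz data, rigorously by Calvez, Gabriel and Mateos
Gonz\'alez \cite{CGM}. The Gaussian plays the role of the tube around an optimal path in
\cite{F}. The proof of Theorem~\ref{thm:front} is an integral form of the test function argument
of \cite{ES,HS}, and the verification that $J$ solves \eqref{eq:HJ} is the usual one for
Hopf-Lax formulas.

\subsection*{Organization of the paper}
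Section~\ref{sec:bounds} contains the a priori bounds and derives Theorem~\ref{thm:front} from
the behavior of $J^\e$. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in
Section~\ref{sec:convergence}, and part (iii) in Section~\ref{sec:limit}. One elementary
integral is estimated in the Appendix. No result of the papers cited above is used.

\subsection*{The notion of solution}
Write $z=(x,t)$, $\bar v:=(av,1)$ and $g(r):=\sigma r+r(1-r)_+$. A solution of
\eqref{eq:kinetic} is a bounded Borel function that satisfies Duhamel's formula
\begin{equation}\label{eq:Duhamel}
p^\e(x,v,t)=e^{-\sigma t/\e}p_0(x-atv,v)
+\int_0^{t/\e}e^{-\sigma s}\,g\big(\rho^\e(z-\e s\bar v)\big)\,ds.
\end{equation}
For continuous solutions this agrees with the viscosity sense used in \cite{HS}, because, for
each $v$, \eqref{eq:kinetic} is then a linear transport equation with a continuous source.

The infinite datum in \eqref{eq:HJ} is understood by approximation. Given $A>0$, an
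\emph{$A$-solution} is a bounded function $u\le0$ on $\R^n\times\R_+$ with two properties.
First, its upper and lower semicontinuous envelopes $u^\star$ and $u_\star$ are, respectively, a
viscosity sub- and super-solution of the equation in \eqref{eq:HJ}. Second, $u$ tends to $0$ at
each point of $G_0\times\{0\}$ and to $-A$ at each point of $\overline G_0^{\,c}\times\{0\}$. A
solution of \eqref{eq:HJ} is a pointwise limit of $A$-solutions as $A\to\infty$.

In \cite[Lemma 3.1]{HS}, the level $-A$ also enters the equation as a second obstacle. We
truncate only the datum, since the two-obstacle inequalities do not determine the limit: they
are also satisfied by the stationary function equal to $0$ on $G_0$ and to $-A$ elsewhere.

\section{Bounds and the proof of Theorem~\ref{thm:front}}\label{sec:bounds}

\subsection*{The a priori bounds}
For $\theta\in(0,1)$, let $\kappa_\theta:=\min(1+\sigma-\theta,\ \sigma/\theta)$. Then
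$\kappa_\theta>\sigma$, and $\kappa_\theta\uparrow1+\sigma$ as $\theta\downarrow0$. For all
$r\ge0$,
\begin{equation}\label{eq:g}
\sigma r\le g(r)\le(1+\sigma)r\qquad\text{and}\qquad g(r)\ge\kappa_\theta\min(r,\theta).
\end{equation}
Only the last inequality for $r>\theta$ needs comment. Since $g$ is concave on $[0,1]$ and
increasing on $[1,\infty)$, we then have $g(r)\ge\min(g(\theta),g(1))=\kappa_\theta\theta$.

Let $M:=\tau\max_{[0,1]}g\ge1$. If $\tau\le1$, then $g$ increases on $[0,1]$ and $M=1$.

\begin{lemma}\label{lem:apriori}
Problem \eqref{eq:kinetic} has a unique solution. It satisfies $0\le p^\e\le M$ and vanishes in
$\{d(x)>at\}$.
\end{lemma}

\begin{proof}
We have $g(0)=0$ and $0\le g\le\sigma M$ on $[0,M]$, and $d$ is $1$-Lipschitz. Hence the right
side of \eqref{eq:Duhamel} preserves the two stated properties. Since $g$ is locally Lipschitz,
the Picard iterates starting from $0$ converge to a solution, which is unique by Gronwall's
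inequality.
\end{proof}

\subsection*{Propagation}
The next proof uses Theorem~\ref{thm:main}(ii) and Lemma~\ref{lem:upper}, both of which are
established independently of it in Section~\ref{sec:convergence}.

\begin{proof}[Proof of Theorem~\ref{thm:front}]
Let $z_\e\to z_0$. If $J(z_0)<0$, then $\rho^\e(z_\e)\to0$ by Lemma~\ref{lem:upper}.

Suppose now that a closed ball $B$ centered at $z_0$ lies in $\Int\{J=0\}\subset\Omega$. Then
$J^\e\to0$ uniformly for $z\in B$ and $v\in S^{n-1}$. For small $\e$, set
\[
E(z):=e^{-|z-z_\e|^2/\e}\qquad\text{and}\qquad
m_\e:=\inf_{z\in B,\ v\in S^{n-1}}\frac{p^\e}{E}>0.
\]
Since $\rho^\e(z_\e)\ge m_\e$, and $\rho^\e\le1$ when $\tau\le1$, it suffices to show that
$\liminf m_\e\ge1$.

If not, $m_\e\le\theta<1$ along a sequence, and \eqref{eq:g} gives
$g(\rho^\e)\ge\kappa_\theta m_\e E$ in $B$. Pick $z'_\e\in B$ and $v_\e$ at which
$p^\e\le(1+\e)m_\e E$. Taking logarithms and using $J^\e\to0$, we see that $z'_\e-z_\e\to0$.
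For fixed $R$ and small $\e$, formula \eqref{eq:Duhamel} at this point yields
\[
1+\e\ \ge\ \kappa_\theta\int_0^Re^{-\sigma s}\,
e^{2s\bar v_\e\cdot(z'_\e-z_\e)-\e s^2|\bar v_\e|^2}\,ds.
\]
Letting $\e\to0$ and then $R\to\infty$ gives $1\ge\kappa_\theta/\sigma$, which is false.
\end{proof}

\section{The Hamiltonian, the barriers and the convergence of $J^\e$}\label{sec:convergence}

\subsection*{The Hamiltonian and its dual}
If $\lambda<a|\xi|-\sigma$, the exponent in \eqref{eq:Lambda} is positive on a set of velocities
of positive measure, so $\Lambda(\xi,\lambda)=\infty$. If $\lambda\ge a|\xi|-\sigma$, then
\[
\Lambda(\xi,\lambda)=(1+\sigma)\fint\frac{dv}{\sigma+\lambda+a\,v\cdot\xi},
\]
which is continuous in $\lambda$, with values in $(0,\infty]$, and decreases strictly to $0$.
Both branches of the definition of $H$ thus say that $-H(\xi)$ is the least $\lambda$ with
$\Lambda(\xi,\lambda)\le1$. Therefore
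\begin{equation}\label{eq:sign}
\lambda+H(\xi)<0\iff\Lambda(\xi,\lambda)>1,\qquad\quad
\lambda+H(\xi)>0\implies\Lambda(\xi,\lambda)<1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The function $\Lambda$ is radial in $\xi$, and it is convex in $(\xi,\lambda)$ as an integral of
exponentials. By \eqref{eq:sign}, the epigraph of $-H$ is the convex set $\{\Lambda\le1\}$.
\end{proof}

Being concave and radial, $H$ is continuous and nonincreasing in $|\xi|$. The discussion above
and the inequality $\Lambda(\xi,1+a|\xi|)\le1$ give $a|\xi|-\sigma\le-H(\xi)\le a|\xi|+1$. It
follows that
\begin{equation}\label{eq:L}
L(r)=\inf_{\mu>0}\big(-H(\mu)-\mu r\big)
\end{equation}
is finite exactly when $r\le a$, and that $L(0)=1$. By \eqref{eq:L}, $L$ is nonincreasing,
concave and upper semicontinuous, hence continuous on $[0,a]$. Consequently, $J$ is upper
semicontinuous, is finite exactly in $\{d(x)\le at\}$, and is continuous in $\Omega$.

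\subsection*{The upper barrier}

\begin{lemma}\label{lem:upper}
If $(x_\e,t_\e)\to(x,t)\in\R^n\times\R_+$, then
$\limsup_{\e\to0}\sup_vJ^\e(x_\e,v,t_\e)\le J(x,t)$.
\end{lemma}

\begin{proof}
Fix $\mu>0$, $\lambda>-H(\mu)\ge1$ and $\beta\in(0,1)$, and let $b>0$ be the normalized measure
of the cap $\{\omega\in S^{n-1}:\omega_1\ge\beta\}$. Given $x_0\in\R^n$, define
\[
W(x,t):=\frac1b\,e^{(\lambda t-\beta\mu d(x_0))/\e}\fint e^{\mu\,\omega\cdot(x-x_0)/\e}\,d\omega
\ \ge\ e^{\beta\mu(|x-x_0|-d(x_0))/\e}\qquad(t\ge0).
\]
The inequality shows that $\inf W>0$ and $W(\cdot,0)\ge p_0$. Put
$\gamma:=\sigma+\lambda-a\mu>0$ and $\Lambda_0:=\Lambda(\mu e_1,\lambda)$, so that $\Lambda_0<1$
by \eqref{eq:sign}. Treating each $\omega$ separately, we find
\[
e^{-\sigma s}W(z-\e s\bar v)\le e^{-\gamma s}W(z)\qquad\text{and}\qquad
(1+\sigma)\int_0^{t/\e}\!\!\fint e^{-\sigma s}W(z-\e s\bar v)\,dv\,ds\le\Lambda_0W(z).
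\]
By the first inequality with $s=t/\e$, the first term in \eqref{eq:Duhamel} is at most $W(z)$.

Let $N:=\sup\rho^\e/W$, which is finite. Averaging \eqref{eq:Duhamel} in $v$ and using
$g(r)\le(1+\sigma)r$, we get $N\le1+\Lambda_0N$, that is, $N\le(1-\Lambda_0)^{-1}$. A second use
of \eqref{eq:Duhamel} gives $p^\e\le(1+(1+\sigma)N/\gamma)W$. At $x=x_0$ this reads
\[
p^\e(x_0,v,t)\le C\,e^{(\lambda t-\beta\mu d(x_0))/\e},
\]
with $C$ independent of $x_0$, $v$, $t$ and $\e$. The upper limit in the statement is therefore
at most $\lambda t-\beta\mu d(x)$. By \eqref{eq:L}, the infimum of this quantity over $\lambda$,
$\beta$ and $\mu$ is $tL(d(x)/t)$. The upper limit is also at most $0$, because $p^\e\le M$.
\end{proof}

\subsection*{The lower barrier}
Fix $z_0=(x_0,t_0)\in\Omega$. Choose $y\in G_0$ so that $q:=(x_0-y)/t_0$ satisfies $|q|<a$. For
$\delta\in(0,t_0)$ and $k>0$, let
\begin{equation}\label{eq:phi}
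\phi(x,t):=t\min(L(q),0)-\delta(t+2\sigma)-k|x-y-qt|^2.
\end{equation}
The definition of $L$ gives
$\phi_t+q\cdot D\phi\le L(q)-\delta\le q\cdot D\phi-H(D\phi)-\delta$. Hence, for $t\ge0$,
\begin{equation}\label{eq:phi_properties}
\phi_t+H(D\phi)<0,\qquad\phi\le-2\sigma\delta,\qquad\text{and}\qquad
\phi\to-\infty\ \text{ as }\ |x|+t\to\infty.
\end{equation}
Moreover, $\phi(z_0)$ does not depend on $k$, and
\begin{equation}\label{eq:phi_sharp}
\phi(z_0)\to J(z_0)\qquad\text{as }\ \delta\to0\ \text{ and }\ |x_0-y|\to d(x_0).
\end{equation}

To start the comparison we need a crude lower bound. With $\rho_0:=\fint p_0\,dv$, counting only
the individuals that have scattered exactly once gives
\begin{equation}\label{eq:seed}
\rho^\e(x,t)\ge\frac{\sigma t}{2n\e}\,e^{-\sigma t/\e}\fint_{B_{at}(x)}\rho_0 ;
\end{equation}
see the Appendix. The average on the right is continuous and positive in $\Omega$.

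\begin{lemma}\label{lem:lower}
If $(x_\e,t_\e)\to z_0\in\Omega$, then $\liminf_{\e\to0}\inf_vJ^\e(x_\e,v,t_\e)\ge J(z_0)$.
\end{lemma}

\begin{proof}
Fix $y$ and $\delta$ as above, then $A>t_0-\phi(z_0)$, and then $k$ so large that
$\sqrt{A/k}<(a-|q|)\delta$. Set
\[
w:=e^{\phi/\e}-e^{(t-A)/\e}\qquad\text{and}\qquad K:=\{t\ge\delta,\ \phi\ge t-A\}.
\]
The set $K$ is compact and independent of $\e$. It lies in $\Omega$, since
$|x-y|\le|q|t+\sqrt{A/k}<at$ on $K$. We claim that, for all small $\e$,
\begin{equation}\label{eq:claim}
\rho^\e\ge w\quad\text{in }\ \R^n\times[\delta,\infty).
\end{equation}
Only points of $K$ need to be considered, because $w<0$ at the others.

\textbf{\# The function $w$ is a sub-solution:} As $\theta\downarrow0$, the continuous functions
\[
F_\theta(z):=\kappa_\theta\int_\theta^{1/\theta}\!\!\fint
e^{-s(\sigma+\phi_t(z)+a\,v\cdot D\phi(z))}\,dv\,ds
\]
increase to $\Lambda(D\phi,\phi_t)$, which exceeds $1$ by \eqref{eq:sign} and
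\eqref{eq:phi_properties}. The open sets $\{F_\theta>1\}$ thus increase and cover $K$, so we may
fix $\theta\in(0,1)$ with $\min_KF_\theta>1$. Define
\[
Tf(z):=\kappa_\theta\int_\theta^{1/\theta}\!\!\fint e^{-\sigma s}f(z-\e s\bar v)\,dv\,ds.
\]
Since $\phi(z-\e s\bar v)=\phi(z)-\e s(\phi_t+a\,v\cdot D\phi)(z)-k\e^2s^2|av-q|^2$, we have, on
$K$ and for small $\e$,
\[
Te^{\phi/\e}\ge e^{-4ka^2\e/\theta^2}F_\theta\,e^{\phi/\e}\ge e^{\phi/\e}.
\]
On the other hand, $Te^{t/\e}\le\Lambda(0,1)e^{t/\e}=e^{t/\e}$. Hence $Tw\ge w$ on $K$.

\textbf{\# The proof of \eqref{eq:claim}:} By \eqref{eq:phi_properties} and \eqref{eq:seed}, for
small $\e$ we also have
\[
\e/\theta\le\delta,\qquad w\le e^{-2\sigma\delta/\e}\le\theta,\qquad\text{and}\qquad
\rho^\e\ge e^{-\sigma t/\e}\ \text{ on }\ K.
\]
In particular, $\rho^\e\ge w$ for $t\in[\delta,2\delta]$. Suppose that $\rho^\e\ge w$ for
$t\in[\delta,t_1]$, where $t_1\ge2\delta$. At those times, \eqref{eq:g} gives
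$g(\rho^\e)\ge\kappa_\theta w$. Let $z\in K$ with $t_1<t\le t_1+\e\theta$. Then
$t-\e s\in[\delta,t_1]$ for all $s\in[\theta,1/\theta]$, and the average of \eqref{eq:Duhamel}
in $v$ yields
\[
\rho^\e(z)\ge Tw(z)\ge w(z).
\]
Induction in steps of length $\e\theta$ proves \eqref{eq:claim}.

\textbf{\# The conclusion:} By the choice of $A$, \eqref{eq:claim} implies that
$\rho^\e\ge\frac12e^{\phi/\e}$ in a fixed neighborhood of $z_0$ for small $\e$. For $t\ge\e$ and
every $v$, \eqref{eq:Duhamel} and \eqref{eq:g} give
\[
p^\e(x,v,t)\ge\sigma\int_0^1e^{-\sigma s}\rho^\e(z-\e s\bar v)\,ds.
\]
The lower limit in the statement is therefore at least $\phi(z_0)$, and \eqref{eq:phi_sharp}
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
In $\Omega$, where $J$ is continuous, combine Lemmas~\ref{lem:upper} and \ref{lem:lower}. In
$\{d(x)>at\}$, use Lemma~\ref{lem:apriori}.
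\end{proof}

\section{The limiting equation}\label{sec:limit}

It remains to relate formula \eqref{eq:J} to \eqref{eq:HJ}. The kinetic equation plays no
further role.

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let
\[
I_A:=\max\big(tL(d(x)/t),\ t-A\big)\qquad\text{and}\qquad
J_A:=\min(0,I_A)=\max\big(J,\ \min(t-A,0)\big).
\]
Then $J_A\to J$ pointwise as $A\to\infty$, so for existence it is enough to show that $J_A$ is
an $A$-solution. It is upper semicontinuous, with values in $[-A,0]$. It attains the initial
datum, since it equals $0$ near $G_0\times\{0\}$ and $t-A$ near
$\overline G_0^{\,c}\times\{0\}$.

\textbf{\# The sub-solution property:} For each $(x,t)$ there is $q$ with $|q|\le a$ and
\[
J_A(x,t)\le J_A(x-hq,t-h)+hL(q)\qquad\text{for }\ 0<h<t.
\]
Indeed, if $J_A(x,t)=J(x,t)$, take $q=(x-y)/t$, where $y$ is a point of $\overline G_0$ closest
to $x$, and note that $d(x-hq)=(t-h)|q|$. Otherwise, take $q=0$ and use $L(0)=1$. If a smooth
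$\psi$ touches $J_A$ from above at $(x,t)$, it follows that, at this point,
\[
\psi_t+q\cdot D\psi\le L(q)\le q\cdot D\psi-H(D\psi).
\]
Thus $\psi_t+H(D\psi)\le0$.

\textbf{\# The super-solution property:} Since $d(x)\le d(x-hq)+h|q|$, and $L$ is concave,
nonincreasing and at most $1$,
\[
I_A(x,t)\ge I_A(x-hq,t-h)+hL(q)\qquad\text{for all }\ |q|\le a\ \text{ and }\ 0<h<t.
\]
The same then holds for $(I_A)_\star$. Let $\psi$ touch $(J_A)_\star$ from below at a point
where $(J_A)_\star<0$. It also touches $(I_A)_\star$ there, so $\psi_t+q\cdot D\psi\ge L(q)$ for
all $|q|\le a$. Take for $q$ a supergradient of $H$ at $D\psi$. Then
$L(q)=q\cdot D\psi-H(D\psi)$, which forces $|q|\le a$, and we obtain $\psi_t+H(D\psi)\ge0$.

\textbf{\# Uniqueness:} Let $u$ be an $A$-solution, with its envelopes extended to $t=0$, and
fix $z_0=(x_0,t_0)$. For $\mu,\delta>0$ and $\lambda>-H(\mu)$, let
\[
\psi(x,t):=\lambda t+\mu\Big(\sqrt{|x-x_0|^2+\delta^2}-d(x_0)\Big).
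\]
As $\psi\to\infty$ when $|x|+t\to\infty$, the function $u^\star-\psi$ attains its maximum. This
can only happen at $t=0$, because $\psi_t+H(D\psi)\ge\lambda+H(\mu)>0$. If $A\ge\mu d(x_0)$,
then $u^\star\le\psi$ at $t=0$, and so $u(z_0)\le\lambda t_0+\mu(\delta-d(x_0))$. Let
$A\to\infty$, and then minimize over $\delta$, $\lambda$ and $\mu$ using \eqref{eq:L}. Since
also $u\le0$, every solution of \eqref{eq:HJ} is at most $J$. This settles the set
$\{d(x)>at\}$.

Now let $z_0\in\Omega$. Take $\phi$ from \eqref{eq:phi}, with $k$ so large that
$\phi(\cdot,0)\le\inf u$ outside the open set $G_0\ni y$. Then $\phi\le u_\star$ at $t=0$. If
$u_\star-\phi$ were negative somewhere, it would have a negative minimum at a positive time.
There $u_\star<\phi<0$, so the super-solution property would give $\phi_t+H(D\phi)\ge0$,
contradicting \eqref{eq:phi_properties}. Hence $u(z_0)\ge\phi(z_0)$, and \eqref{eq:phi_sharp}
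shows that every solution of \eqref{eq:HJ} is at least $J$ in $\Omega$.
\end{proof}

The function $J$ itself satisfies the viscosity inequalities wherever the relevant envelope is
finite, since a test function at such a point is also one for $J_A$ when $A$ is large.

\appendix
\section{Appendix: The inequality \eqref{eq:seed}}

By \eqref{eq:Duhamel}, $\rho^\e(x,t)\ge e^{-\sigma t/\e}\fint p_0(x-at\omega,\omega)\,d\omega$.
We insert this bound in the integral term of \eqref{eq:Duhamel}, use
$g(\rho^\e)\ge\sigma\rho^\e$, average in $v$ and substitute $s=rt/\e$. The result is
\[
\rho^\e(x,t)\ge\frac{\sigma t}{\e}\,e^{-\sigma t/\e}\fint\!\int_0^1\!\!\fint
p_0\big(x-at(\omega+r(v-\omega)),\,\omega\big)\,dv\,dr\,d\omega.
\]
Each point of the open unit ball $B_1$ lies on exactly one chord issuing from $\omega$. Hence
$(r,v)\mapsto\omega+r(v-\omega)$ maps $(0,1)\times(S^{n-1}\setminus\{\omega\})$ bijectively onto
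$B_1$. Its Jacobian is $r^{n-1}(1-v\cdot\omega)\le2$, also when $n=1$. Since
$|S^{n-1}|=n|B_1|$, every Borel function $f\ge0$ satisfies
\[
\int_0^1\!\!\fint f(\omega+r(v-\omega))\,dv\,dr\ge\frac1{2n}\fint_{B_1}f.
\]
Taking $f(\zeta)=p_0(x-at\zeta,\omega)$ and averaging in $\omega$ gives \eqref{eq:seed}.

\end{document}
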